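\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{exs}[lem]{Examples}
\numberwithin{equation}{lem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
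\newcommand{\dv}{\operatorname{div}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\fil}{\operatorname{fil}}

\title[Ramification of finite torsors]{The Abbes--Saito formula for torsors under finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the modulus of a torsor under an arbitrary finite group scheme in positive characteristic, and show that it can be read off from a dilatation, from the generic points of the boundary, or from curves. The group scheme may be both non-commutative and non-reduced, and the boundary may be arbitrarily singular. We construct characteristic forms, and recover the theory of Abbes--Saito for \'etale groups and the motivic theory of R\"ulling--Saito for commutative groups. As applications we prove a Lefschetz theorem for Nori's fundamental group scheme with modulus and a theorem of Hermite--Minkowski type.
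\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

In positive characteristic the finite coverings of a variety include torsors under non-reduced group schemes. They are classified by Nori's fundamental group scheme \cite{Nori}. On a non-proper variety this group scheme is very large, and finiteness or Lefschetz theorems can only be expected once the ramification at infinity is bounded.

Two ramification theories are available in all dimensions. Let $G$ be a finite group scheme, $X$ a smooth variety, $R$ an effective divisor with simple normal crossing support, and $E$ a $G$-torsor on $U=X\setminus R$. If $G$ is \emph{\'etale}, Abbes and T.~Saito bound the ramification of $E$ by means of a dilatation $p_1,p_2\colon P_X^{(R)}\rightrightarrows X$ of $X\times X$, see \cite{AS02}, \cite{AS11}, \cite{Saito}. If $G$ is \emph{commutative}, then $F=H^1_{\rm fppf}(-,G)$ is a reciprocity sheaf, and its transfers define a subgroup $\widetilde F(X,R)\subset F(U)$, see \cite{RS}. R\"ulling and S.~Saito prove in \cite{RSIII} that
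\[\tag{1}\label{intro1}
[E]\in\widetilde F(X,R)\iff p_2^*E-p_1^*E\ \text{ extends to } P_X^{(R)},\]
and call this the Abbes--Saito formula. As they observe after \cite[Definition 2.4]{RSIII}, neither of the two theories contains the other. The first relies on normalization in an \'etale covering, and the second on the difference of two torsors. A Frobenius kernel of $\mathrm{SL}_2$ falls under neither.

This paper treats all finite group schemes. Let $k$ be algebraically closed of characteristic $p>0$, let $X$ be a smooth $k$-variety, and let $R=\sum r_iD_i$ be a $\Q$-divisor with all $r_i\ge1$. No condition is imposed on the singularities of its support. For a normal finite covering $Y\to X$ on which $R$ becomes Cartier there is a dilatation $P_Y^{(R)}$ of $Y\times X$, see \ref{para:dil}. We say that $E$ has \emph{modulus} $R$ if
\[\tag{2}\label{intro2}
p_2^*E\ \text{ extends to a $G$-torsor on } P_Y^{(R)},\quad\text{for some } Y.\]
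To each $D_i$ we attach a rational number $\cond_{D_i}(E)\ge1$, the \emph{conductor}. It is given by an explicit formula at the generic point of $D_i$, see \eqref{eq:cond}.

\begin{theorem}\label{thm:1}
Let $G$ be any finite $k$-group scheme and $E$ a $G$-torsor on $U$. The following are equivalent:
\begin{enumerate}
\item $E$ has modulus $R$.
\item $\cond_{D_i}(E)\le r_i$ for all $i$.
\item For every morphism $g\colon C\to X$ from a smooth curve whose image meets $U$, the torsor $g^*E$ has modulus $g^*R$.
\end{enumerate}
If $G$ is commutative and $R$ is integral with simple normal crossing support, they are also equivalent to $[E]\in\widetilde F(X,R)$.
\end{theorem}

See Corollaries \ref{cor:cond} and \ref{cor:curves} and Theorem \ref{thm:comm}. For \'etale $G$ the conductor is that of Abbes--Saito, and its behavior under pullback is known by work of T.~Saito \cite{Saito} and Hu \cite{Hu}. For commutative $G$ we find that the motivic modulus is detected on curves, whereas \cite[Theorem 9.12]{RS} reduces it to surfaces. Conductors for group schemes of order $p$ on curves appear in \cite{Saidi}.

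The proof uses the well-known fact that a torsor under an infinitesimal group scheme has a canonical section over a Frobenius covering, cf.\ \cite{MS}. We translate \eqref{intro2} into Cauchy inequalities for the resulting cocycle and for the Taylor series of functions on the \'etale part of $E$. These inequalities can be checked in codimension one, so no compactification or resolution is needed. The relation between Abbes--Saito conductors and radii of convergence is familiar from \cite{Xiao}.

\medskip

Assume now that $R=rD$ with $D$ smooth and irreducible and $r>1$. The fiber of $P_Y^{(R)}$ at a geometric point $y$ above $D$ is a twisted tangent space $\Theta_y$ of $X$. Denote by $\pi_1(\Theta_y)$ the commutative profinite group scheme which classifies its isogenies, including the inseparable ones. The following combines Theorems \ref{thm:char} and \ref{thm:char2}.

\begin{theorem}\label{thm:2}
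Let $E$ have modulus $rD$. The restriction to $\Theta_y$ of the extension in \eqref{intro2} is induced by a homomorphism
\[\chr_y(E)\colon\pi_1(\Theta_y)\longrightarrow G\otimes_kk(y),\]
whose image is commutative and unipotent. Above the generic point of $D$ it is trivial if and only if $\cond_D(E)<r$. At a closed point $x\in D$ it determines a linear subspace $K_x\subset T_xX$ such that for every smooth curve $C$ transversal to $D$ at $x$
\[\cond_x(E_{|C})=r\iff T_xC\not\subset K_x.\]
\end{theorem}

For \'etale $G$ this is the characteristic form of \cite{Saito}, and for commutative $G$ it is a geometric fiber of that of \cite{RSIII}. In the general case a new phenomenon occurs: the image need not be normal in the local monodromy group. The graded quotients of the ramification filtration are then not commutative, and not even solvable, see Examples \ref{exs}.

\medskip

Fix $o\in U(k)$. The torsors with modulus $R$ define a quotient $\pi^N(X,R)$ of Nori's group $\pi^N(U,o)$. Our main application is Theorem \ref{thm:lef}:

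\begin{theorem}\label{thm:3}
Let $X$ be projective of dimension $d\ge2$, let $H\subset X$ be a smooth connected divisor containing $o$, and set $\Lambda=H-R$. Assume that $\Lambda$ and the twisted tangent bundle $T_X\langle\Lambda\rangle$ are ample, and that $\Lambda^{d-1}\cdot R<\Lambda^d$. Then
\[\pi^N(H,R_{|H})\longrightarrow\pi^N(X,R)\]
is faithfully flat.
\end{theorem}

The hypotheses hold for all hypersurface sections of large degree. They involve neither the order nor the height of the group schemes. In particular, a single curve in $X$ preserves the monodromy group scheme of every finite torsor with modulus $R$.

For $R=0$, Lefschetz theorems for Nori's group are due to Biswas--Holla \cite{BH} and Langer \cite{Langer}. For the \'etale fundamental group, Kerz--Saito \cite{KS} treat the abelian quotient with modulus and predict a non-commutative analogue, and Esnault--Kindler \cite{EK} treat the tame quotient. See \cite{ES} and \cite{HT} for Deligne's question on curves which preserve the monodromy of local systems with bounded ramification.

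We also obtain the following finiteness statement, see Corollary \ref{cor:HM}. For \'etale groups compare \cite{Hiranouchi}.

\begin{corintro}
Assume that $X$ is projective and that $X$, $R$ and $G$ are defined over a finite field. Then over this field there are only finitely many isomorphism classes of $G$-torsors on $U$ with modulus $R$.
\end{corintro}

We do not show that the map in Theorem \ref{thm:3} is injective for $d\ge3$, and we do not determine which homomorphisms occur as characteristic forms.

\subsection*{Notations}
Except in Corollary \ref{cor:HM}, the field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral. A \emph{pair} $(X,R)$ consists of a smooth variety $X$ and a $\Q$-divisor $R=\sum r_iD_i$, with distinct prime divisors $D_i$ and $r_i\ge1$. We set $d=\dim X$, $D=\sum D_i$ and $U=X\setminus D$.

We fix a finite $k$-group scheme $G=G^0\rtimes\Gamma$, where $\Gamma=G_{\rm red}=G(k)$. We also fix $q=p^e$ such that $h^q=0$ for all $h$ in the augmentation ideal of $G^0$. Torsors are right fppf torsors. For a reduced $k$-scheme $T$ we denote by $T^{1/q}\to T$ the $T$-scheme with structure sheaf $\sO_T^{1/q}$. Given \'etale coordinates $x_1,\dots,x_d$, the Hasse derivatives $\partial^{[I]}$ are defined by $b(x+z)=\sum_I\partial^{[I]}(b)\,z^I$.

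\section{Dilatations and the modulus of a torsor}

In this section we fix a pair $(X,R)$ and recall the dilatations of \cite[\S1]{Saito} and \cite[2.1, 2.2]{RSIII} in the form in which we need them.

\begin{para}\label{para:dil}
A \emph{test scheme} is a normal $k$-scheme $Y$ of finite type with a morphism $Y\to X$, such that $Y_U$ is dense in $Y$ and the pullback $R_Y$ of $R$ is a Cartier divisor. It is a \emph{covering} if $Y$ is integral and $Y\to X$ is finite and surjective. Coverings are obtained by extracting roots of local equations of the $D_i$, and any two are dominated by a third.

Let $\varpi$ be a local equation of $R_Y$ and $\mathcal I$ the ideal of the graph of $Y\to X$. The algebras $\sO_{Y\times X}[\mathcal I/\varpi]$ define a scheme with projections $p_1$ to $Y$ and $p_2$ to $X$. If $f$ is a local equation of $D_i$, then $p_2^*f-p_1^*f$ is divisible by $\varpi$, and hence by $p_1^*f$. We denote by
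\[P_Y=P_Y^{(R)}\]
the largest open subscheme on which $p_1^*D_i=p_2^*D_i$ for all $i$. Thus $p_2^*R=\dv(\varpi)$ on $P_Y$, and the complement of this divisor is $Y_U\times U$. The graph lifts to a section $\varepsilon\colon Y\to P_Y$. If $R$ is integral, then $P_X$ is the dilatation in \eqref{intro1}.

A \emph{chart} is an affine open $\Spec A\subset X$ with \'etale coordinates $x_1,\dots,x_d$, on which the $D_i$ are principal. If $X$ is a chart and $R_Y=\dv(\varpi)$, then the functions
\[t_i=(p_2^*x_i-p_1^*x_i)/\varpi\]
define an \'etale morphism $P_Y\to\A^d_Y$, which is an open immersion over $R_Y$. Consequently $p_1$ is smooth with geometrically irreducible fibers, $P_Y$ is normal, and the formation of $P_Y$ commutes with base change along morphisms of test schemes.
\end{para}

\begin{defn}
A $G$-torsor $E$ on $U$ has \emph{modulus} $R$ if there is a covering $Y$ such that $p_2^*E$ extends from $Y_U\times U$ to a $G$-torsor on $P_Y^{(R)}$.
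\end{defn}

The same then holds for every covering which dominates $Y$. Hence the property is stable under products of torsors and under pushout along homomorphisms of finite group schemes.

\begin{lem}\label{lem:funct}
Let $(Z,S)$ be a pair and $g\colon Z\to X$ a morphism with $g(Z)\not\subset D$ and $S\ge g^*R$. If $E$ has modulus $R$, then $g^*E$ has modulus $S$.
\end{lem}
\begin{proof}
Given a covering $Y$ of $X$, choose a covering $Y'$ for $(Z,S)$ with an $X$-morphism $Y'\to Y$. On $P^{(S)}_{Y'}$ the ideal $\mathcal I$ becomes divisible by $\varpi$. The two pullbacks of $g^*D_i$ agree there, since $g^*D_i$ is supported on $S$. Thus $Y'\times Z\to Y\times X$ induces a morphism $P_{Y'}^{(S)}\to P_Y^{(R)}$, along which we pull back the extension of $p_2^*E$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $T$ be a normal noetherian $k$-scheme and $T_0\subset T$ a dense open subscheme.
\begin{enumerate}
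\item Restriction of $G$-torsors from $T$ to $T_0$ is fully faithful. In particular, extensions are unique, and their existence is an \'etale local question.
\item Let $T'\to T$ be finite and faithfully flat with $T'$ normal. Let $E$ be a $G$-torsor on $T_0$ with a section over $T_0'=T'\times_TT_0$, and let $c\colon T_0'\times_{T_0}T_0'\to G$ be the associated cocycle. Then $E$ extends to $T$ if and only if $c$ extends to $T'\times_TT'$.
\end{enumerate}
\end{lem}
\begin{proof}
A section of a finite morphism over a dense open subset of a normal scheme extends uniquely. Applied to the scheme of isomorphisms, this gives (1). Applied over $T'$, it gives the ``only if'' part of (2). Conversely, an extension of $c$ is a cocycle, because by flatness the inverse image of $T_0$ is schematically dense in $T'\times_TT'\times_TT'$. It defines the required torsor by descent.
\end{proof}

\section{Abbes--Saito formula}

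In this section $E$ is a $G$-torsor on $U$. We denote by $V=E/G^0$ the associated \'etale $\Gamma$-torsor and by $\pi\colon\Vb\to X$ the normalization of $X$ in $V$.

\begin{para}\label{para:cocycle}
The morphism $E\to V$ is a $G^0$-torsor. By the choice of $q$, the $q$th power of any function on $E$ is $G^0$-invariant. Hence $a\mapsto(a^q)^{1/q}$ defines a $V$-morphism $s\colon V^{1/q}\to E$. It is the only one, because $G^0$ has no non-trivial point with values in a reduced scheme. We obtain a canonical cocycle
\[c\colon V^{1/q}\times_VV^{1/q}\longrightarrow G^0,\qquad s(v_2)=s(v_1)\,c(v_1,v_2).\]
It is compatible with pullback and with homomorphisms of group schemes.

Suppose that $X=\Spec A$ is a chart, and write $V=\Spec B$ and $\Vb=\Spec\Bb$. Set $\xi_i=x_i^{1/q}$ and $\zeta_i=1\otimes\xi_i-\xi_i\otimes1$. Then
\[B^{1/q}=B[\xi]/(\xi_i^q-x_i),\qquad B^{1/q}\otimes_BB^{1/q}=B^{1/q}[\zeta]/(\zeta_1^q,\dots,\zeta_d^q).\]
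For $h$ in the augmentation ideal of $G^0$ we define $a_{h,I}\in B$ by
\[c^*h=\sum_Ia_{h,I}^{1/q}\,\zeta^I,\]
where $I\ne0$ runs over the multi-indices with entries less than $q$. Set
\[\Bb(n)=\{b\in B\mid\dv(b)\ge-n\,\pi^*R\}.\]
We consider the following \emph{Cauchy inequalities}:
\begin{align}
\partial^{[I]}(\Bb)&\subset\Bb(|I|)&&\text{for all }I,\tag{C1}\label{C1}\\
a_{h,I}&\in\Bb(|I|)&&\text{for all }h\text{ and }I.\tag{C2}\label{C2}
\end{align}

Condition \eqref{C1} says that the Taylor homomorphism maps $\Bb$ into the ring of series $\sum b_Iz^I$ with $b_I\in\Bb(|I|)$. Such a series is a unit as soon as its constant term is. Hence \eqref{C1} can be checked on algebra generators of $\Bb$ and passes to localizations. Since $\Bb(n)$ is defined in codimension one, both inequalities hold on a chart if and only if they hold near the generic points of $D$ in it.

We will repeatedly use the following observation. Let $\phi\colon\Bb\to O$ be a homomorphism to a normal ring under which $R$ pulls back to the divisor of a non-zero-divisor $\varpi$. Then
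\begin{equation}\label{eq:int}
\varpi^n\phi(b)\in O\quad\text{for all } b\in\Bb(n).
\end{equation}
Indeed, if $NR=\dv(g)$, then $b^Ng^n\in\Bb$, and $\phi(g)$ is a unit times $\varpi^N$.
\end{para}

For a test scheme $Y$ we denote by $Q_Y\to P_Y$ the normalization of $P_Y$ in $p_2^*V$. The projection $p_2$ lifts to a morphism $Q_Y\to\Vb$, which we again denote by $p_2$.

\begin{prop}\label{prop:et}
Assume that $X$ is a chart on which \eqref{C1} holds. Let $Y$ be a test scheme which admits an $X$-morphism to $\Vb$. Then $Q_Y\to P_Y$ is \'etale, and hence is a $\Gamma$-torsor.
\end{prop}
\begin{proof}
Let $z\in P_Y$ be a closed point above $y\in R_Y$. The ring $O=\widehat\sO_{Y,y}$ is normal, and $\widehat\sO_{P_Y,z}=O[[u]]$ with $u_i=t_i-t_i(z)$. Let $\phi\colon A\to O$ be the reduction of $p_2^*$ modulo $(u)$. Under $\phi$ the divisor $R$ pulls back to $\dv(\varpi)$. We have
\begin{equation}\label{eq:taylor}
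p_2^*(a)=\sum_I\phi(\partial^{[I]}a)\,\varpi^{|I|}u^I\qquad(a\in A),
\end{equation}
since both sides are homomorphisms which agree on the $x_i$ and modulo $(u)$, and $A$ is \'etale over $k[x]$.

Let $O'$ be the normalization of $O$ in $B\otimes_{A,\phi}O$. By \eqref{C1} and \eqref{eq:int}, the right hand side of \eqref{eq:taylor} defines a $\Gamma$-equivariant homomorphism $\Bb\to O'[[u]]$. Over $O[[u]][1/\varpi]$ it gives a morphism of $\Gamma$-torsors, which is an isomorphism. As normalization commutes with completion, we obtain
\begin{equation}\label{eq:const}
Q_Y\times_{P_Y}\Spec O[[u]]\cong\Spec O'[[u]].
\end{equation}
So far the morphism $Y\to\Vb$ has not been used.

If $z=\varepsilon(y)$, then $\phi$ is the structure map of $Y$ and extends to $\Bb$. Hence $O'$ is a product of copies of $O$, and $Q_Y$ is \'etale over $\varepsilon(y)$. It is therefore \'etale over the generic point of the irreducible fiber $p_1^{-1}(y)$.

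For arbitrary $z$, the prime ideal $\mathfrak p=\fm_OO[[u]]$ lies over this generic point. By \eqref{eq:const}, the $O$-algebra $O'$ becomes \'etale over the faithfully flat extension $O[[u]]_{\mathfrak p}$. Thus $O'$ is \'etale over $O$, and $Q_Y$ is \'etale over $z$.
\end{proof}

\begin{prop}\label{prop:inf}
Assume that $X$ is a chart. Let $Y_0$ be a test scheme with $R_{Y_0}=\dv(\varpi)$, and set $Y=Y_0^{1/q}$. Then $p_2^*E$ extends to $P_Y$ if and only if $Q_Y\to P_Y$ is \'etale and all the functions $\varpi^{|I|}p_2^*a_{h,I}$ are regular on $Q_Y$.
\end{prop}
\begin{proof}
The quotient of an extension by $G^0$ is \'etale over $P_Y$ and hence equals $Q=Q_Y$. So we may assume that $Q$ is \'etale. Then $p_2^*E$ extends as a $G$-torsor to $P_Y$ if and only if it extends as a $G^0$-torsor to $Q$, since the action of $\Gamma$ extends by Lemma \ref{lem:ext}(1).

Let $Q'\to Q$ be the finite flat morphism obtained by adjoining $t_1^{1/q},\dots,t_d^{1/q}$. The scheme $Q'$ is smooth over $Y$, hence normal. The assignment
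\[\xi_i\longmapsto(p_1^*x_i)^{1/q}+\varpi^{1/q}\,t_i^{1/q}\]
defines a lift $Q'_U\to V^{1/q}$ of $p_2$, and thus a section of the $G^0$-torsor over $Q'_U$. The structure sheaf of $Q'\times_QQ'$ is $\sO_{Q'}[\tau]/(\tau_1^q,\dots,\tau_d^q)$, where $\tau_i$ is the difference of the two copies of $t_i^{1/q}$. The function $\zeta_i$ pulls back to $\varpi^{1/q}\tau_i$. Hence the cocycle of our section is given by
\begin{equation}\label{eq:cocycle}
h\longmapsto\sum_I\big(\varpi^{|I|}p_2^*a_{h,I}\big)^{1/q}\,\tau^I.
\end{equation}
By normality, a coefficient is regular on $Q'$ if and only if its $q$th power is regular on $Q$. We conclude by Lemma \ref{lem:ext}(2).
\end{proof}

\begin{thm}\label{thm:AS}
The following are equivalent:
\begin{enumerate}
\item $E$ has modulus $R$.
\item \eqref{C1} and \eqref{C2} hold on every chart.
\item Each generic point of $D$ lies in a chart on which \eqref{C1} and \eqref{C2} hold.
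\end{enumerate}
In this case $p_2^*E$ extends to $P_Y$ whenever $Y=Y_0^{1/q}$ for a test scheme $Y_0$ over $\Vb$.
\end{thm}
\begin{proof}
Assume (2). The last assertion is local by Lemma \ref{lem:ext}(1). It follows from Propositions \ref{prop:et} and \ref{prop:inf}, because \eqref{C2} and \eqref{eq:int} show that $\varpi^{|I|}p_2^*a_{h,I}$ is regular on $Q_Y$. In particular (1) holds.

Assume (1), and let $X$ be a chart. After enlarging the covering $Y$ we may assume that $Y=Y_0^{1/q}$, where $Y_0$ maps to $\Vb$ and $R_{Y_0}=\dv(\varpi)$. The $X$-morphisms $v\colon Y\to\Vb$ are finite and jointly surjective, and each defines a lift $\varepsilon_v\colon Y\to Q_Y$ of $\varepsilon$. By Proposition \ref{prop:inf} the functions
\[\varpi^{|I|}v^*a_{h,I}=\varepsilon_v^*\big(\varpi^{|I|}p_2^*a_{h,I}\big)\]
are regular, which gives \eqref{C2}. Moreover $Q_Y$ is \'etale over $\A^d_Y$, so its completion along $\varepsilon_v$ has coordinate ring $\sO(Y)[[t]]$. As in \eqref{eq:taylor}, an element $b\in\Bb$ has the expansion
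\begin{equation}\label{eq:exp}
p_2^*b=\sum_Iv^*(\partial^{[I]}b)\,\varpi^{|I|}t^I.
\end{equation}
Its coefficients are regular on $Y$, which gives \eqref{C1}. Thus (1) implies (2).

Clearly (2) implies (3). If (3) holds, then by what we have shown $E$ has modulus $R$ near each generic point of $D$. Hence the inequalities hold near these points for \emph{every} choice of coordinates. By \ref{para:cocycle} they hold on every chart.
\end{proof}

\begin{para}\label{para:cond}
Let $\eta$ be the generic point of $D_i$, and choose a chart containing it. We define the \emph{conductor} of $E$ along $D_i$ by
\begin{equation}\label{eq:cond}
\cond_{D_i}(E)=\sup\Big\{1,\ -\frac{w(\partial^{[I]}b)}{|I|},\ -\frac{w(a_{h,I})}{|I|}\Big\}.
\end{equation}
Here $b\in\Bb$, $I\ne0$, and $w$ runs over the valuations of $\Vb$ which extend the normalized valuation at $\eta$. These valuations are conjugate under $\Gamma$, so one of them suffices. Note that an unramified torsor has conductor $1$ in this normalization. By Theorem \ref{thm:AS}, the conductor is the infimum of the rational numbers $r\ge1$ such that $E$ has modulus $rD_i$ near $\eta$. In particular it does not depend on the chart or on $q$.

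Let $K$ be the fraction field of $\widehat\sO_{X,\eta}$, let $f$ be a uniformizer, and let $r\ge1$ be rational. Condition \eqref{C1} for $rD_i$ at $\eta$ means that for every $r'>r$ the Taylor series of all $b\in\Bb$ converge on the polydisc of radius $|f|^{r'}$ around the tautological $\overline K$-point of $X$. (A convergent series is bounded by $1$ there, as $b$ is integral over $A$.) In other words, $V$ splits over these polydiscs. This is the condition that the Abbes--Saito ramification group $G_K^{r+}$ act trivially on $V$, see \cite[3.1]{AS02} and \cite[Proposition 2.27]{Saito}.

Thus, if $V$ is ramified at $\eta$, then $\cond_{D_i}(V)$ is its largest Abbes--Saito break. This break is finite and rational by \cite[Theorems 3.3 and 3.8]{AS02}. In \eqref{eq:cond} it suffices to let $h$ run over a basis, so the $a_{h,I}$ contribute finitely many rational numbers. We obtain:
\end{para}

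\begin{cor}\label{cor:cond}
The conductors of $E$ are rational, and $E$ has modulus $R$ if and only if $\cond_{D_i}(E)\le r_i$ for all $i$.\qed
\end{cor}

\begin{cor}\label{cor:red}
If $E$ has modulus $R$, then so does every reduction $E'\subset E$ to a subgroup scheme $G'\subset G$.
\end{cor}
\begin{proof}
The scheme $E'/G'^0$ is open and closed in $V$, and the cocycle of $E'$ is the restriction of $c$. Since $\sO(G^0)\to\sO(G'^0)$ is surjective, $E'$ inherits \eqref{C1} and \eqref{C2}.
\end{proof}

\section{Characteristic forms}

In this section, except in Corollary \ref{cor:curves}, the divisor $D$ is smooth and irreducible, $R=rD$ with $r>1$, and $E$ has modulus $R$.

\begin{para}\label{para:Theta}
Fix a covering $Y=Y_0^{1/q}$ with $Y_0$ over $\Vb$, and denote by $v\colon Y\to\Vb$ the induced morphism. Let $y$ be a point of $R_Y$ with values in an algebraically closed field $\kappa$. If $f$ is a local equation of $D$, then $\varpi/f$ vanishes at $y$ because $r>1$. Hence $p_2^*f/p_1^*f$ is equal to $1$ on the fiber above $y$, and the fiber of $P_Y$ is the whole vector space
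\[\Theta=\Theta_y=\Spec\kappa[t_1,\dots,t_d]=T_X\otimes\sO_Y(-R_Y)\otimes\kappa.\]
Let $E_y$ be the restriction to $\Theta$ of the extension of $p_2^*E$. The point $\varepsilon_v(y)$ of $Q_Y$ lifts uniquely to a $\kappa$-point of $E_y$, which we take as base point.

Let $\pi_1(\Theta)$ be the inverse limit of the kernels of the isogenies $\widetilde\Theta\to\Theta$, where $\widetilde\Theta$ is a smooth connected commutative $\kappa$-group. It is commutative and pro-unipotent. A homomorphism $\pi_1(\Theta)\to G_\kappa$ induces a pointed $G$-torsor on $\Theta$. This torsor determines the homomorphism, because a finite torsor on a reduced connected scheme has at most one pointed section.
\end{para}

\begin{thm}\label{thm:char}
The pointed torsor $E_y$ is induced by a homomorphism
\[\chr_y(E)\colon\pi_1(\Theta_y)\to G_\kappa.\]
\end{thm}

We call it the \emph{characteristic form} of $E$ at $y$. The first step of the proof adapts the groupoid argument of \cite{Saito}.

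\begin{proof}
We may assume that $X$ is a chart, $NR=\dv(g)$, and $R_{Y_0}=\dv(\varpi)$. Write $Q=Q_Y$, and let $\Theta'$ be the connected component of the fiber $Q_y$ which contains the base point. It is a smooth connected \'etale covering of $\Theta$. The morphism $p_2\colon\Theta'\to X$ and the unit $\varpi^N/p_2^*g$ are constant on $\Theta'$.

\emph{Step 1: $\Theta'$ is a commutative group.} Let $Z$ be the normalization of $X\times\Gm$ in $V\times\Gm$, with respect to the finite morphism
\[V\times\Gm\to U\times\Gm,\qquad(a,\rho)\mapsto\big(\pi(a),\rho^N/g(a)\big).\]
Then $Z$ is a test scheme over $\Vb$ with $R_Z=\dv(\rho)$. We also view $Q$ as a test scheme via $p_2$. By normality, $(p_2,\varpi)$ extends to a morphism $\lambda\colon Q\to Z$. It is constant on $\Theta'$, since $Z$ is finite over $X\times\Gm$.

There are two morphisms compatible with the second projections to $X$:
\[P_Z\xleftarrow{\ \lambda\ }P_Q\xrightarrow{\ \mu\ }P_Y.\]
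The second is induced by $p_1\colon Q\to Y$, and in coordinates it is $(\theta,t)\mapsto t(\theta)+t$. By Proposition \ref{prop:et} and Lemma \ref{lem:ext}(1) we have $\mu^*Q\cong\lambda^*Q_Z$. Restrict this isomorphism to $\Theta'\times\Theta\subset P_Q\otimes\kappa$. It shows that the pullback of $Q_y$ along the addition map $\Theta'\times\Theta\to\Theta$ is the pullback of a torsor on the second factor. Evaluating at the base point of $\Theta'$ identifies this torsor with $Q_y$.

Consequently the addition of $\Theta$ lifts to a pointed morphism $\Theta'\times\Theta'\to\Theta'$. By the uniqueness of pointed lifts, this law is associative and commutative, the base point is neutral, and multiplication by $p$ is zero. Hence $\Theta'\to\Theta$ is an isogeny of commutative groups. Its kernel is identified with the stabilizer $N_1\subset\Gamma$ of $\Theta'$.

\emph{Step 2: the infinitesimal part.} Let $\widetilde\Theta\to\Theta'$ be the restriction of the morphism $Q'\to Q$ from the proof of Proposition \ref{prop:inf}. It is the pullback of a Frobenius isogeny of $\Theta$. Thus $\widetilde\Theta\to\Theta$ is an isogeny from a smooth connected group, with kernel $N_1\times\alpha_q^d$. The section over $Q'$ restricts to a pointed $\Theta$-morphism $\sigma\colon\widetilde\Theta\to E_y$.

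The coefficients of the cocycle \eqref{eq:cocycle} are constant on $\widetilde\Theta$. Indeed,
\[\big(\varpi^{|I|}p_2^*a_{h,I}\big)^N=(\varpi^N/p_2^*g)^{|I|}\cdot p_2^*\big(g^{|I|}a_{h,I}^N\big).\]
Here $g^{|I|}a_{h,I}^N\in\Bb$, and $p_2\colon\Theta'\to\Vb$ is constant because $\Vb$ is finite over $X$. Hence $\sigma(\theta+\tau)=\sigma(\theta)\chi(\tau)$ for a morphism $\chi\colon\alpha_q^d\to G^0_\kappa$ which does not depend on $\theta$.

For $n\in N_1$ we have $\sigma(\theta+n)=\sigma(\theta)n$, since both sides have the same image in $Q_y$ and $\widetilde\Theta$ is reduced. Altogether
\begin{equation}\label{eq:equiv}
\sigma(\theta+\nu)=\sigma(\theta)\,\varphi(\nu),\qquad\nu\in N_1\times\alpha_q^d,
\end{equation}
for a morphism $\varphi\colon N_1\times\alpha_q^d\to G_\kappa$. This equation forces $\varphi$ to be a homomorphism, and it says that $E_y$ is induced by $\varphi$.
\end{proof}

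\begin{thm}\label{thm:char2}
\begin{enumerate}
\item If $y$ lies above the generic point of $D$, then $\chr_y(E)$ is trivial if and only if $\cond_D(E)<r$.
\item For each closed point $x\in D$ there is a linear subspace $K_x\subset T_xX$ such that a smooth curve $C$ transversal to $D$ at $x$ satisfies $\cond_x(E_{|C})=r$ if and only if $T_xC\not\subset K_x$.
\item If $\cond_D(E)=r$, then $K_x\ne T_xX$ for all $x$ in a dense open subset of $D$.
\end{enumerate}
\end{thm}
\begin{proof}
We keep the notation of the previous proof.

(1) Suppose that $E$ has modulus $r'D$ with $r'<r$, and enlarge $Y$ accordingly. The morphism $P_Y^{(rD)}\to P_Y^{(r'D)}$ contracts $\Theta$ to a point, so $E_y$ is trivial.

Conversely, assume that $\varphi$ is trivial. Let $O$ be the completed local ring of $Y$ at the image of $y$, and let $w$ be its valuation, normalized by $w(f)=1$. Since $\chi$ is trivial, \eqref{eq:cocycle} gives $w(a_{h,I})>-r|I|$ for all $h$ and $I$.

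Since $N_1$ is trivial, the \'etale morphism $Q\to\A^d_Y$ has a section over $(O/\fm_O)[t]$ through the base point. Let $O[t]^\dagger$ be the ring of series with coefficients in $O$ which converge on some polydisc of radius greater than $1$. This ring is henselian along $\fm_O$, by Newton's method on a polydisc of radius close to $1$. The section therefore lifts to $O[t]^\dagger$, and so the series \eqref{eq:exp} lies in $O[t]^\dagger$ for every $b\in\Bb$. This means that
\[w(\partial^{[I]}b)+r|I|\ \ge\ \delta|I|\]
for some $\delta>0$ and all sufficiently large $|I|$. The left hand side is positive for every $I\ne0$, since $p_2^*b$ is constant on $\Theta'$. After decreasing $\delta$, the inequality thus holds for all $I\neq0$ and for all $b$ in a finite set of algebra generators of $\Bb$. It then holds for all $b$ by the Leibniz rule. Hence $\cond_D(E)<r$ by \eqref{eq:cond}.

(2) Choose $y\in Y(k)$ above $x$, and identify the linear subspaces of $\Theta$ with those of $T_xX$. Let $\ell\subset\Theta$ be a subspace and $\tilde\ell$ the reduced identity component of its inverse image in $\widetilde\Theta$. By \eqref{eq:equiv} and the uniqueness of pointed sections, $E_y$ is trivial on $\ell$ if and only if $\varphi$ kills $\Ker(\tilde\ell\to\ell)$. This holds if and only if the homomorphism $\widetilde\Theta/\Ker\varphi\to\Theta$ splits over $\ell$. Splittings over linearly independent lines can be added. Hence the lines on which $E_y$ is trivial are exactly the lines in a subspace $K_x$.

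By going down there is a covering $Y'$ of $C$ with an $X$-morphism $Y'\to Y$ which maps some point $y'$ to $y$. On the fiber at $y'$, the morphism $P_{Y'}\to P_Y$ of Lemma \ref{lem:funct} is the inclusion of the line $T_xC$. The assertion follows from (1) applied to $C$.

(3) By (1), above the generic point of $D$ either $N_1\ne1$ or one of the functions $\varpi^{|I|}v^*a_{h,I}$ does not vanish. The first condition says that $Q_y$ has fewer than $|\Gamma|$ connected components. Both conditions persist on a dense open subset of the corresponding component of $R_Y$, the first by \cite[9.7.8]{EGA}.
\end{proof}

\begin{cor}\label{cor:curves}
Let $(X,R)$ be any pair. A $G$-torsor $E$ on $U$ has modulus $R$ if and only if $g^*E$ has modulus $g^*R$ for every morphism $g\colon C\to X$ from a smooth curve whose image meets $U$.
\end{cor}
\begin{proof}
One direction is Lemma \ref{lem:funct}. If $E$ does not have modulus $R$, then by Corollary \ref{cor:cond} some $r=\cond_{D_i}(E)$ is a rational number with $r>r_i\ge1$. Apply Theorem \ref{thm:char2} near the generic point of $D_i$. It yields a curve transversal to $D_i$ on which the conductor is $r>r_i$.
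\end{proof}

\section{Commutative group schemes and two examples}

In this section we compare our modulus with the motivic one. The point is to descend from $P_Y$ to $P_X$, which is not formal because $Y\to X$ is inseparable.

\begin{para}\label{para:witt}
We recall some facts on Witt vectors. Let $X$ be a chart with $D=\dv(x_1)$ irreducible, and let $L$ be the fraction field of the henselization of $X$ at the generic point of $D$. Denote by $\tW(n)\subset W_\ell(L)$ the motivic filtration, by $\fil_n$ Matsuda's filtration, and by $\mathsf F$ and $\mathsf V$ the Frobenius and the Verschiebung. The following statements are contained in \cite[Theorem 2.6, 5.1, Corollary 5.6, Remark 5.7]{RSIII}.
\begin{enumerate}
\item[(a)] $\tW(n)=\sum_{j\ge0}\mathsf F^j(\fil_n)$, and $W_\ell(L)$ is the union of these groups.
\item[(b)] For $g\in\tW(n)$, the difference $p_2^*g-p_1^*g$ is regular on the dilatation for $nD$. If $n\ge2$, its restriction to the boundary is $\mathsf V^{\ell-1}(\psi_n(g))$ for an additive polynomial $\psi_n(g)$ in $t$. We have $\psi_n(\mathsf Fg)=\psi_n(g)^p$ and $\Ker\psi_n=\tW(n-1)$.
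\item[(c)] If $(p,n)\ne(2,2)$, then $\psi_n(g)$ is linear for $g\in\fil_n$. If $p=2$, then $\fil_2=W_\ell(\sO_L)+\mathsf V^{\ell-1}(x_1^{-2}\sO_L)$, and the linear part of $\psi_2(\mathsf V^{\ell-1}(\alpha/x_1^2))$ is $d\alpha$ modulo $x_1$.
\end{enumerate}
\end{para}

\begin{lem}\label{lem:witt}
Let $n\ge2$ and $g\in\tW(n)$. If $\psi_n(g)$ has no term of degree less than $p^e$, then $g\in\mathsf F^e\tW(n)+\tW(n-1)$.
\end{lem}
\begin{proof}
By (b) and induction it suffices to treat $e=1$. By (a) we may then assume $g\in\fil_n$. If $(p,n)\ne(2,2)$, then $\psi_n(g)=0$, and so $g\in\tW(n-1)$. Otherwise we may assume $g=\mathsf V^{\ell-1}(\alpha/x_1^2)$ with $d\alpha\in x_1\Omega^1_{\sO_L}$. The residue class of $\alpha$ is then a square, say $\alpha=\beta^2+x_1\gamma$, and the coefficient of $dx_1$ shows that $x_1$ divides $\gamma$. Hence $g\equiv\mathsf F\mathsf V^{\ell-1}(\beta/x_1)$ modulo $W_\ell(\sO_L)$.
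\end{proof}

\begin{thm}\label{thm:comm}
Let $G$ be commutative, set $F=H^1_{\rm fppf}(-,G)$, and let $R$ be integral with simple normal crossing support. Then $E$ has modulus $R$ if and only if $[E]\in\widetilde F(X,R)$.
\end{thm}
\begin{proof}
For this $F$ the equivalence \eqref{intro1} holds without further hypotheses, by \cite[Corollary 2.11, Examples 2.12]{RSIII}. If $p_2^*E-p_1^*E$ extends to $P_X$, we pull back to $P_Y$ for a covering $Y$ which trivializes $E$, and find that $E$ has modulus $R$.

Conversely, let $E$ have modulus $R$. On a smooth scheme $T$, the existence of an extension can be checked in codimension one. For \'etale groups this is Zariski--Nagata purity, and for infinitesimal groups it follows from Lemma \ref{lem:ext}(2) with $T'=T^{1/q}$. We may therefore assume that we are in the situation of \ref{para:witt} with $R=mD$. The group $G$ is a product of an \'etale, an infinitesimal multiplicative, and an infinitesimal unipotent group, and we treat the factors separately.

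For \'etale $G$, apply \eqref{eq:const} with $Y=X$ and $z=\varepsilon(y)$. It shows that $p_2^*E-p_1^*E$ is trivial over the completion at $z$, and hence extends near $z$.

A $\mu_{p^j}$-torsor is generically given by a rational function $g$, and $p_2^*g/p_1^*g$ is a unit at the generic point of the boundary of $P_X$.

An infinitesimal unipotent $G$ embeds in a product of groups $\Ker(\mathsf F^e\colon W_\ell\to W_\ell)$, see \cite[V, \S1]{DG}. By Lemma \ref{lem:ext}(2), pushout along this embedding does not affect the existence of an extension. So let $G$ be such a kernel. Over $L$ the torsor is given by $\mathsf F^ey=g$, with $g\in W_\ell(L)$ defined modulo $\mathsf F^eW_\ell(L)$, and its canonical section is $g^{1/q}$. Thus \eqref{C2} says that
\[g(x+x_1^mt)-g(x)\in W_\ell\big(\sO_L[t]/(t_1^q,\dots,t_d^q)\big).\]
Suppose that $g\in\tW(n)$ with $n>m$. Replacing $t$ by $x_1^{n-m}t$ shows that $\psi_n(g)$ has no term of degree less than $q$. By Lemma \ref{lem:witt} we can replace $g$ by an element of $\tW(n-1)$. After finitely many steps $g\in\tW(m)$, and then $p_2^*E-p_1^*E$ extends by (b).
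\end{proof}

\begin{exs}\label{exs}
Let $\mathbf G\subset\mathrm{GL}_n$ be a smooth group defined over $\mathbb F_p$, and let $G$ be the kernel of the map which raises the entries to the $q$th power. Taking $q$th roots of the entries of $g\in\mathbf G(U)$ defines a $G$-torsor. Write $g(x)^{-1}g(x+z)=\sum_IA_Iz^I$. By \eqref{eq:cond}, the conductor is the maximum of $1$ and the numbers $-w(A_I)/|I|$, where $I\ne0$ has entries less than $q$. If $q=p$, it is the maximum of $1$ and the pole order of $g^{-1}dg$, as the higher coefficients arise by iterating the connection.
\begin{enumerate}
\item Let $q=p^2$ and $g=\left(\begin{smallmatrix}x&x^{-p}\\0&1\end{smallmatrix}\right)$. Then
\[g(x)^{-1}g(x+z)=\begin{pmatrix}1+z/x&x^{-1}\big((x+z)^{-p}-x^{-p}\big)\\0&1\end{pmatrix}.\]
The conductor at $x=0$ is $2+1/p$, and it comes from the coefficient of $z^p$. Thus rational divisors are needed even for infinitesimal groups on curves.

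\item Let $q=p>2$, $\mathbf G=\mathrm{SL}_2$, and $g=\left(\begin{smallmatrix}1+u^2&u\\u&1\end{smallmatrix}\right)$ on $\A^1=\Spec k[u]$. Then
\[g^{-1}dg=\begin{pmatrix}u&1\\1-u^2&-u\end{pmatrix}du.\]
The conductor at infinity is $4$, and the image of the characteristic form is the lower triangular subgroup $\alpha_p$. The coefficients of $g^{-1}dg$ span $\mathfrak{sl}_2$, so the torsor has no reduction to a proper subgroup, even over $k((1/u))$. The group $G$ is simple, and hence no non-trivial quotient has smaller conductor. For \'etale groups the last non-trivial wild ramification group is commutative \cite{Saito}. Here its role is played by the whole simple group $G$.
\end{enumerate}
\end{exs}

\section{Applications to Nori's fundamental group scheme}

\begin{para}
Let $(X,R)$ be a pair and $o\in U(k)$. Homomorphisms from Nori's group $\pi^N(U,o)$ to $G$ correspond to $G$-torsors on $U$ pointed above $o$, and the image of a homomorphism is the smallest subgroup scheme to which the pointed torsor reduces \cite{Nori}. Torsors with modulus $R$ are stable under products, pushouts and, by Corollary \ref{cor:red}, reductions. They are therefore classified by a quotient
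\[\pi^N(U,o)\twoheadrightarrow\pi^N(X,R).\]
It is functorial in the pointed pair by Lemma \ref{lem:funct}.

For a $\Q$-divisor $\Lambda$ on a projective $X$, we say that $T_X\langle\Lambda\rangle$ is ample if $T_X\otimes\sO(\Lambda)$ is an ample vector bundle on a finite covering on which $\Lambda$ is Cartier.
\end{para}

\begin{thm}\label{thm:lef}
Let $X$ be projective of dimension $d\ge2$, let $H$ be a smooth connected divisor containing $o$, and set $\Lambda=H-R$. Assume:
\begin{enumerate}
\item $\Lambda$ is ample and $\Lambda^{d-1}\cdot R<\Lambda^d$.
\item $T_X\langle\Lambda\rangle$ is ample.
\end{enumerate}
Then $\pi^N(H,R_{|H})\to\pi^N(X,R)$ is faithfully flat.
\end{thm}
\begin{proof}
Let $G$ be a finite quotient of $\pi^N(X,R)$ and $E$ the corresponding pointed torsor. Then $V=E/G^0$ is connected. Let $G'\subset G$ be the image of $\pi^N(H,R_{|H})$, so that $E_{|H\cap U}$ reduces to $G'$. We have to show that $G'=G$.

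\emph{Step 1: $G'$ contains $\Gamma$.} We combine \eqref{C1} with the usual method of counting sections by their order of vanishing, as used for instance in \cite{Bost}. Set $V'=V/G'(k)$, and let $\pi'\colon\Vb'\to X$ be the normalization of $X$ in $V'$. The reduction gives a section $\iota\colon H\to\Vb'$ of $\pi'$ over $H$.

For sufficiently divisible $m$, filter $H^0(\Vb',\pi'^*\sO(m\Lambda))$ by the order of vanishing along $\iota(H)$. The filtration is separated since $\Vb'$ is integral. As $\pi'$ is \'etale over $U$, the $n$th graded piece embeds in $H^0(H\cap U,\sO(m\Lambda-nH))$. On a chart with $H=\dv(x_1)$ on which $\sO(m\Lambda)$ is trivial, this embedding is $b\mapsto\iota^*\partial_1^{[n]}b$. By \eqref{C1} its image consists of global sections of
\[\mathcal L_{m,n}=\sO(m\Lambda-nH)_{|H}\otimes\sO_H\big(\lfloor nR_{|H}\rfloor\big).\]
The class of $\mathcal L_{m,n}$ is $(m-n)\Lambda_{|H}$ minus one of finitely many effective $\Q$-divisors. Hence it has no sections for $n>m$. For $0\le n\le m$, asymptotic Riemann--Roch gives
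\[h^0(H,\mathcal L_{m,n})\le\frac{(m-n)^{d-1}}{(d-1)!}\,\Lambda^{d-1}\cdot H+O(m^{d-2}),\]
uniformly in $n$. We sum over $n$ and compare with
\[h^0(\Vb',\pi'^*\sO(m\Lambda))=\deg(\pi')\,\Lambda^d\,\frac{m^d}{d!}+O(m^{d-1}).\]
This yields
\[\deg(\pi')\,\Lambda^d\le\Lambda^{d-1}\cdot H=\Lambda^d+\Lambda^{d-1}\cdot R<2\Lambda^d.\]
Thus $\deg\pi'=1$, which means that $G'(k)=\Gamma$.

\emph{Step 2: the cocycle $c$ takes values in $G'^0$.} By Step 1, the $G^0$-torsor $E\to V$ reduces to $G'^0$ over the whole inverse image of $H$. Hence the restriction of $c$ to $H$ takes values in $G'^0$.

Set $W=V^{1/q}$ and $X'=X^{1/q}$. The $q$th power map identifies the schemes $X'$ and $X$. We denote by $H'$, $R'$ and $\Lambda'$ the divisors on $X'$ which correspond to $H$, $R$ and $\Lambda$. They again satisfy (1) and (2). By \eqref{C2}, the coefficient of $\zeta^I$ in $c^*h$ has poles bounded by $|I|R'$.

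Choose a representation $M$ of $G^0$ and a subspace $M'\subset M$ whose scheme-theoretic stabilizer is $G'^0$. For $0\le j\le e$ let $\sD_j$ be the sheaf of differential operators on $W$ spanned by the Hasse derivatives $\partial^{[I]}$ in the coordinates $\xi$, with all entries of $I$ less than $p^j$. The cocycle is a descent datum on $M\otimes\sO_W$ for $W\to V$. Equivalently it is an action $\nabla$ of $\sD_e$, in which $\nabla(\partial^{[I]})$ acts on $M$ by the coefficient of $\zeta^I$ in the matrix of $c$. We show by induction on $j$ that $M'\otimes\sO_W$ is stable under $\sD_j$. This is trivial for $j=0$, and for $j=e$ it is the assertion of Step 2.

Assume it for some $j<e$, and let $\sJ=(\zeta_1,\dots,\zeta_d)$ be the ideal of the diagonal. The block $M'\to M/M'$ of the matrix of $c$ has entries in $\sJ^{[p^j]}=(\zeta_1^{p^j},\dots,\zeta_d^{p^j})$. Since $\sJ^{[p^j]}/\sJ\sJ^{[p^j]}=\mathrm{Fr}^{j*}\Omega^1_W$, where $\mathrm{Fr}$ is the absolute Frobenius, this block defines a global section
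\[\vartheta=\sum_i\vartheta_i\otimes\zeta_i^{p^j}\ \in\ \Hom(M',M/M')\otimes H^0(W,\mathrm{Fr}^{j*}\Omega^1_W).\]
The ring $\sD_{j+1}$ is generated by $\sD_j$ and the $\partial_i^{[p^j]}$, so it suffices to show $\vartheta=0$.

The map $\vartheta_i\colon M'\otimes\sO_W\to M/M'\otimes\sO_W$ is the one induced by $\nabla(\partial_i^{[p^j]})$. Indeed, the induced map is $\sO_W$-linear by the Leibniz rule and the induction hypothesis. It is even $\sD_j$-linear, since Hasse derivatives commute. By Frobenius descent, $\vartheta_i$ is the pullback under $\mathrm{Fr}^j$ of a map of vector bundles. Therefore
\begin{equation}\label{eq:order}
\text{the order of $\vartheta$ along any prime divisor of $W$ is divisible by $p^j$.}
\end{equation}

Let $Y$ be a covering for $(X',R')$ which dominates $W$. By the bound on the poles, the entries of $\vartheta$ define global sections of
\[\mathrm{Fr}^{j*}\big(\Omega^1_{X'}\otimes\sO_Y(R'_Y)\big).\]
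Take coordinates with $H'=\dv(\xi_1)$. Since $c$ takes values in $G'^0$ on the locus $\xi_1=\zeta_1=0$, the $\vartheta_i$ with $i\ge2$ vanish along $H'$. Let $S$ be a reduced irreducible component of the inverse image of $H'$ in $Y$. It is finite and surjective over $H'$. On $S$ the entries of $\vartheta$ lie in the line subbundle coming from the conormal bundle of $H'$, which is $\sO_S(-p^j\Lambda')$. As $\Lambda'$ is ample and $\dim S\ge1$, they vanish on $S$.

By \eqref{eq:order} they vanish to order at least $p^j$ along the inverse image of $H'$ in $W$. The divisors $H'$ and $R'$ have no common component and $Y$ is normal. Hence the entries of $\vartheta$ are global sections of
\[\mathrm{Fr}^{j*}\big(\Omega^1_{X'}\otimes\sO_Y(-\Lambda'_Y)\big).\]
By (2) this is the dual of an ample vector bundle. Thus $\vartheta=0$, and the induction is complete.

\emph{Step 3.} By Step 2 the morphism $W\to E\to E/G'^0$ descends to a section of $E/G'^0\to V$. This morphism is a universal homeomorphism and $V$ is reduced, so the section is unique and hence $\Gamma$-equivariant. It descends to a section of $E/G'\to U$. The latter section is pointed, since the fiber above $o$ has only one point. Thus the pointed torsor $E$ reduces to $G'$, and $G'=G$.
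\end{proof}

\begin{cor}\label{cor:onecurve}
Let $X$ be projective of dimension $d\ge1$. There is a smooth connected closed curve $C\subset X$ meeting $U$ such that $\pi^N(C\cap U,o)\to\pi^N(X,R)$ is faithfully flat for every $o\in(C\cap U)(k)$.
\end{cor}
\begin{proof}
The hypotheses of Theorem \ref{thm:lef} hold for a general hypersurface section of large degree. We conclude by Bertini's theorem and induction on $d$.
\end{proof}

\begin{cor}\label{cor:HM}
Let $k_0$ be a finite field with algebraic closure $k$. Assume that $X$ is projective and that $X$, $R$, $U$ and $G$ are obtained by base change from $X_0$, $R_0$, $U_0$ and $G_0$ over $k_0$. Then there are only finitely many isomorphism classes of $G_0$-torsors on $U_0$ whose base change to $k$ has modulus $R$.
\end{cor}
\begin{proof}
We first bound the \'etale quotients $V_0$. Choose $C$ as in Corollary \ref{cor:onecurve}, and a finite extension $k_1/k_0$ over which $C$ and $o$ are defined and $\Gamma$ is constant. Two $\Gamma$-torsors on $U_{k_1}$ with modulus $R$ give a homomorphism $\pi_1(U_{k_1})\to\Gamma\times\Gamma$. By the corollary, $\pi_1((C\cap U)_{k_1})$ has the same image. Hence the two torsors are isomorphic as soon as their restrictions to $(C\cap U)_{k_1}$ are.

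By Lemma \ref{lem:funct} and \ref{para:cond}, these restrictions have bounded upper ramification breaks, and thus bounded discriminant. There are finitely many of them by Hermite's theorem for function fields. Each torsor over $k_1$ has a finite automorphism group, and so only finitely many forms over $k_0$.

Now fix $V_0$. The construction in \ref{para:cocycle} applies over the perfect field $k_0$. The cocycle $c$ determines the $G_0^0$-torsor over $V_0$. It also determines the $G_0$-torsor, because an isomorphism of $G^0$-torsors on the reduced scheme $V$ is unique, and hence $\Gamma$-equivariant. By \eqref{C2} there is an integer $n$, depending only on $d$ and $R$, such that
\[c^*h\in H^0\Big(X_0,\ \big(\pi_*\sO_{\Vb_0}^{1/q}\otimes_{\sO_{X_0}}\sO_{X_0}^{1/q}\big)(nD_0)\Big)\]
for all $h\in\sO(G_0^0)$, where $D_0$ is the support of $R_0$. This group is finite, so there are only finitely many possibilities for $c$.
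\end{proof}

\end{document}
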